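\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Equations with powers of arbitrarily many singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Riffaut, completed by Luca and Riffaut, two distinct singular moduli $x,y$ have degree at most $2$ whenever $1,x^m,y^n$ are linearly dependent over $\Q$ with both powers involved. We extend this to any number of terms. If $x_1,\dots,x_k$ are distinct singular moduli and $A_1x_1^{m_1}+\dots+A_kx_k^{m_k}\in\Q$, with non-zero rational coefficients and arbitrary positive exponents, then every $x_i$ has degree $O(2^{k/2})$ and discriminant $O(2^k)$. The implied constants are absolute. We also show that both orders of magnitude are attained.
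\end{abstract}

\section{Introduction}

The values of the modular invariant $j$ at imaginary quadratic points $\tau$ of the upper half-plane are called \textsl{singular moduli}. The \textsl{CM field} of $j(\tau)$ is $\Q(\tau)$, and its \textsl{discriminant} $\Delta$ is that of the ring of multipliers of the lattice $\Z+\Z\tau$. The singular moduli of discriminant $\Delta$ form one Galois orbit of algebraic integers, whose degree is the class number $h(\Delta)$. Our reference for these facts is \cite{Cox}.

André \cite{An} proved that a non-special irreducible plane curve contains only finitely many pairs of singular moduli. Kühne \cite{Ku} and Bilu, Masser and Zannier \cite{BMZ} made this effective, and Pila \cite{Pi} extended it to all dimensions. Allombert, Bilu and Pizarro-Madariaga \cite{ABP} treated all the lines defined over $\Q$ at once. Riffaut \cite{Ri} then allowed unknown exponents. Two pairs of discriminants left open in his work were removed in \cite{LR}, with the following outcome.

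\begin{theorem}[Riffaut \cite{Ri}, Luca and Riffaut \cite{LR}]\label{th:riffaut}
If $x,y$ are distinct singular moduli and $Ax^m+By^n\in\Q$, where $A,B\in\Q^\times$ and $m,n\ge1$, then $x$ and $y$ have degree at most $2$.
\end{theorem}

The case $x=y$ is a question about trinomials, studied in \cite{BLP}, and is not our subject. We keep the singular moduli distinct and let their number grow. Thus we consider
\begin{equation}\label{eq:main}
A_1x_1^{m_1}+\dots+A_kx_k^{m_k}\in\Q,
\end{equation}
where $x_1,\dots,x_k$ are pairwise distinct singular moduli of discriminants $\Delta_1,\dots,\Delta_k$, the $A_i$ are non-zero rational numbers, and the $m_i$ are positive integers.

For $k\ge3$, the literature on \eqref{eq:main} deals with a common exponent $m$. Bilu and Kühne \cite{BK} (for $m=1$) and Binyamini \cite{Bi} bounded the $\Delta_i$ effectively in terms of $k$, $m$ and the coefficients. Fowler \cite{Fo1,Fo2} solved the case $k=3$ when $m=1$ or $A_i=\pm1$. In \cite{Fo2} he also gave a bound independent of $m$, provided that the $x_i$ with the same CM field have the same discriminant, and asked whether such uniformity holds in general. Recently he removed the dependence on the height of the coefficients. Over $\Q$, his theorem reads as follows.

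\begin{theorem}[Fowler \cite{Fo3}]
If \eqref{eq:main} holds with $m_1=\dots=m_k=m$, then $|\Delta_i|^{1/2}\le\exp(10^{33+13k}m^4)$ for all $i$.
\end{theorem}

We allow independent exponents, as in Theorem~\ref{th:riffaut}, and obtain a bound that depends only on $k$.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that every solution of \eqref{eq:main} satisfies
\[[\Q(x_i):\Q]\le C\,2^{k/2}\quad\text{and}\quad|\Delta_i|\le C\,2^k\qquad(1\le i\le k).\]
\end{theorem}

The sum of all the conjugates of a singular modulus gives a solution of degree only $k$, so one might expect a far smaller bound. In fact Theorem~\ref{th:main} is best possible, apart from the value of $C$.

\begin{theorem}\label{th:sharp}
For every $k\ge3$ there is a solution of \eqref{eq:main}, with at most $k$ terms and all exponents in $\{1,2\}$, in which one of the $x_i$ has
\begin{itemize}
\item degree $2^{(k+1)/2}$ and discriminant $-2^{k+4}$, if $k$ is odd;
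\item degree $3\cdot2^{k/2-1}$ and discriminant $-23\cdot2^k$, if $k$ is even.
\end{itemize}
\end{theorem}

Three comments are in order. First, the $x_i$ have to be distinct. The modular equation of level $2$ gives
\begin{equation}\label{eq:phi2}
j(2\tau)+j\Big(\frac\tau2\Big)+j\Big(\frac{\tau+1}2\Big)=j(\tau)^2-1488j(\tau)+162000,
\end{equation}
so that one repetition already allows unbounded degree. Second, we do not compute $C$. In particular, we do not recover the exact value $2$ of Theorem~\ref{th:riffaut}, and we leave open whether the degrees in Theorem~\ref{th:sharp} are exactly the largest possible. Third, the only ineffective ingredient of the proof is Siegel's lower bound for $L(1,\chi)$. The recent exclusion of Landau--Siegel zeros \cite{OA} (see also \cite{Gr}) therefore makes $C$ effective. We make no other use of that result.

The proof of Theorem~\ref{th:main} has two parts. We show first that a short relation between powers of singular moduli of large discriminant is a formal consequence of Hecke identities such as \eqref{eq:phi2}. As in \cite{Ri}, the unknown exponents are handled by comparing several conjugates close to the cusp; here these conjugates come from small split primes. We then prove a maximum principle for formal relations, which forces the set $\{x_1,\dots,x_k\}$ to contain whole orbits of inertia groups. Counting these orbits shows that each doubling of the conductor costs two terms.

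\section{Preliminaries and main lemmas}

We write $q=e^{2\pi i\tau}$. As usual, $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity, $v_p$ is the $p$-adic valuation, and $\sigma_1(n)$ is the sum of the divisors of $n$. Implied constants are absolute unless otherwise indicated.

\subsection{The Fourier coefficients of the powers of $j$}

In the standard fundamental domain we have \cite[Lemma 1]{BMZ}
\begin{equation}\label{eq:bmz}
|j(\tau)|\le|q|^{-1}+2079.
\end{equation}
Write $j^m=\sum_\ell b(m,\ell)q^{-\ell}$, so that $b(m,\ell)=0$ for $\ell>m$. The coefficients of $qj=1+744q+\cdots$ are positive integers of at most exponential growth, and $j(\sqrt{-1})=1728$. Hence, for an absolute constant $C_0$,
\begin{equation}\label{eq:bcrude}
\binom mt\le b(m,m-t)\le(C_0m)^t\quad(t\ge0),\qquad b(m,0)\le1728^m.
\end{equation}
Expand $(qj)^m$ as a product of $m$ series. The choices in which exactly $t-s$ factors are non-constant contribute at most $\frac{(744m)^t}{t!}\cdot\frac{O(t^2/m)^s}{s!}$ to the coefficient of $q^t$. For $s=0$ they contribute $\binom mt744^t$. Therefore
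\begin{equation}\label{eq:bfine}
b(m,m-t)\asymp(744m)^t/t!\qquad(t^2\le m).
\end{equation}

\begin{lemma}\label{lem:coeff}
For every integer $\mu\ge1$ there is a constant $C(\mu)$ with the following property. Let $N$ be a positive integer, let $w\ge\max\{1,\omega(N)\}$, $H\ge C(\mu)w^3$ and $m\ge H^3$. Let $B_1,\dots,B_m$ be real numbers, at most $\mu$ of them non-zero, with $B_m\ne0$. Then some integer $\ell\in[m-H,m]$ coprime to $N$ satisfies
\[\Big|\sum_{n\le m}B_nb(n,\ell)\Big|\ge\tfrac12|B_m|\,b(m,\ell).\]
\end{lemma}

\begin{proof}
The gaps between the integers coprime to $N$ are $O(w^3)$, by \cite{Iw}. Let $C'$ be a large absolute constant. If $C(\mu)$ is large, we can find integers $0<t_1<\dots<t_{\mu^2}\le H$ with $t_{i+1}\ge C'\mu^2t_i$ and all $m-t_i$ coprime to $N$. For $0\le s<s'\le t\le H$, estimate \eqref{eq:bfine} gives
\[\frac{b(m-s',m-t)}{b(m-s,m-t)}\asymp(744m)^{s-s'}\prod_{s\le u<s'}(t-u).\]
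The product grows by a factor at least $t'/t$ when $t$ is replaced by $t'>t$. So two given terms of the sum $\sum_nB_nb(n,m-t_i)$ are non-zero and within a factor $2\mu$ of each other, in absolute value, for at most one $i$. There are fewer than $\mu^2$ pairs of terms. Hence, for some $i$, the largest term exceeds each of the others by a factor $2\mu$, and the sum is at least half of that term in absolute value.
\end{proof}

At the other end of the polar part, the coefficient $b(m,1)$ dominates uniformly in $m$. Put
\[\eps_n(m)=b(m,n)/b(m,1),\qquad\rho=e^{-\pi\sqrt3}<1/230.\]

\begin{lemma}\label{lem:dom}
For $m,m'\ge1$ and $n\ge2$ we have
\[\eps_n(m)\le\rho^{n-1},\qquad|\eps_n(m)-\eps_n(m')|\le n^2\rho^{n-2}|\eps_2(m)-\eps_2(m')|.\]
\end{lemma}

\begin{proof}
On the arc $\tau=u+iv$, where $v=\sqrt{1-u^2}$ and $0\le u\le1/2$, the function $j$ decreases from $1728$ to $0$, while $|q|\le\rho$ and $\im q\ge0$. Compute $b(m,n)=\int j^mq^n\,d\tau$ along this arc and its mirror image. Integration by parts gives
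\[b(m,n)=\frac m{\pi n}\int_0^{1728}\im(q^n)\,j^{m-1}\,dj.\]
Thus $n\eps_n(m)=\int g_n\,d\nu_m$, where $g_n=\im(q^n)/\im q$ and $\nu_m$ is the probability measure proportional to $j^{m-1}\im q\,dj$. Since $|g_n|\le n\rho^{n-1}$, the first inequality follows.

We have $g_2=2|q|\cos2\pi u$. From $\tan\pi u\ge u/v$ we get $\sin2\pi u\ge(u/v)(1+\cos2\pi u)$, and so
\[-\frac{dg_2}{du}=4\pi|q|\Big(\sin2\pi u-\frac uv\cos2\pi u\Big)\ge4\pi|q|\frac uv=\frac1{|q|}\frac{d|q|^2}{du}.\]
Hence $g_2$ is strictly monotonic and $\big|d|q|^2/dg_2\big|\le\rho$. Differentiating the identity $\sum_{n\ge1}g_nz^{n-1}=(1-g_2z+|q|^2z^2)^{-1}$, we see that the series $\sum(dg_n/dg_2)z^{n-1}$ is majorized by $z(1+\rho z)(1-\rho z)^{-4}$. Therefore $|dg_n/dg_2|\le n^3\rho^{n-2}/3$.

The density of $\nu_m$ with respect to $\nu_{m'}$ is monotonic, so the difference $F$ of their distribution functions has constant sign. Integrating by parts, we obtain
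\[n|\eps_n(m)-\eps_n(m')|=\Big|\int F\,dg_n\Big|\le\frac{n^3\rho^{n-2}}3\Big|\int F\,dg_2\Big|=\frac{2n^3\rho^{n-2}}3|\eps_2(m)-\eps_2(m')|.\qedhere\]
\end{proof}

We shall use this lemma with the numerical bounds
\begin{equation}\label{eq:num}
\sum_{n\ge2}\sigma_1(n)\rho^{n-1}<\frac1{70},\qquad\sum_{n\ge3}\sigma_1(n)n^2\rho^{n-2}<\frac16,\qquad\sum_{n\ge3}\sigma_1(n)(n^2+1)\rho^{n-1}<\frac1{1000}.
\end{equation}

\subsection{Conjugates and descendants}

Fix an imaginary quadratic field $K$ of discriminant $D$. For the rest of this section all singular moduli have CM field $K$. We recall some standard facts; see \cite[\S7, \S11, \S15]{Cox} and, for isogenies, \cite{Ko}.

Put $\theta=(D+\sqrt D)/2$ and $\OO_f=\Z+\Z f\theta$. A singular modulus $x=j(L)$ has \emph{conductor} $f(x)=f$ if the lattice $L\subset K$ has ring of multipliers $\OO_f$. Its discriminant is then $Df^2$. The \emph{dominant} singular modulus of conductor $f$ is $X_f=j(f\theta)$. Let $G$ be the Galois group over $K$ of the field generated by all the singular moduli. It is abelian and acts transitively on the singular moduli of each conductor. The Galois group of the same field over $\Q$ is generalized dihedral. We write $G^2$ for the subgroup of squares in $G$.

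Let $L'\subset L$ have index $n$, and put $x=j(L)$, $z=j(L')$. Then
\begin{equation}\label{eq:cond}
f(z)\mid nf(x)\quad\text{and}\quad f(x)\mid nf(z).
\end{equation}
If $f(z)=nf(x)$, we call $z$ an \emph{$n$-descendant} of $x$, and $x$ an \emph{ancestor} of $z$. In this case $L=\OO_{f(x)}L'$. A singular modulus of conductor $nf$ has exactly one ancestor of conductor $f$. The resulting map commutes with $G$ and sends $X_{nf}$ to $X_f$. Its fibres have $h(Dn^2f^2)/h(Df^2)\ge\varphi(n)/3$ elements.

For a prime $p$ and $a\ge0$, put $U_p^a=(\OO_{p^a}\otimes\Z_p)^\times/\Z_p^\times$. The quotient $U_p^0/U_p^1$ is cyclic of order $p-(D/p)$, and $U_p^a/U_p^{a+1}$ has order $p$ for $a\ge1$. The Artin map sends $\prod_pU_p^0$ to $G$. On the singular moduli of conductor $f$ it induces an action of $\prod_pU_p^0/U_p^{v_p(f)}$, whose stabilizers are the image of $\OO_1^\times/\{\pm1\}$ and so have order at most $3$.

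Let $I_p^a$ be the group of those elements of $U_p^a$ that are squares in $U_p^0$. It acts through $G^2$ and fixes every $x$ with $v_p(f(x))\le a$. We have $I_p^a=U_p^a$ for $a\ge3$, and $[I_p^a:I_p^{a+1}]\ge p/3$ for odd $p$ and all $a\ge0$.

\subsection{Hecke operators and a maximum principle}

Let $V$ be the $\Q$-vector space with a basis of symbols $[x]$, one for each singular modulus. We regard its elements as finitely supported functions. The Hecke operators
\[T_n[j(L)]=\sum_{[L:L']=n}[j(L')]\]
commute with the action of $G$. Define a linear map $J\colon V\to\overline\Q$ by $J[x]=x-744$, and put
\[\Theta_m=\sum_{n=1}^mb(m,n)T_n.\]
It is classical (see \cite{AKN}) that the $n$-th Hecke sum of $j-744$ is the polynomial in $j$ with expansion $q^{-n}+O(q)$. Comparing polar parts gives
\begin{equation}\label{eq:faber}
J(\Theta_m[x])=x^m-b(m,0).
\end{equation}

Let $S$ be a finite set of singular moduli, each $x\in S$ carrying a coefficient $A_x\in\Q^\times$ and an exponent $m_x\ge1$. We write
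\[\phi_S=\sum_{x\in S}A_x\Theta_{m_x}[x]=\sum_{n\ge1}T_n\alpha_n,\qquad\text{where}\quad\alpha_n=\sum_{x\in S}A_xb(m_x,n)[x].\]
Clearly $\|T_n\alpha\|_1\le\sigma_1(n)\|\alpha\|_1$. If $x\ne0,1728$, duality of isogenies shows that the multiplicity of $[z]$ in $T_n[x]$ is at most that of $[x]$ in $T_n[z]$. So the same bound holds for the supremum norm when $\alpha$ vanishes at $0$ and $1728$. By Lemma~\ref{lem:dom} and \eqref{eq:num}, if $0,1728\notin S$ then, for both norms,
\begin{equation}\label{eq:max}
\|\phi_S-\alpha_1\|\le\tfrac1{70}\|\alpha_1\|.
\end{equation}

\begin{lemma}\label{lem:orbit}
Suppose that $\phi_S$ is invariant under a subgroup $U$ of $G$, and that the set $S'$ of elements of $S$ not fixed by $U$ is non-empty.
\begin{enumerate}
\item[(a)] The set $S'$ contains a $U$-orbit.
\item[(b)] Suppose that $S'$ contains only one $U$-orbit $O$. Let $x\mapsto x^*$ be a $U$-equivariant bijection from $O$ to another orbit $O^*$, such that for $x,x'\in O$ the symbol $[x^*]$ occurs in $T_2[x']$ exactly when $x'=x$. Then either $S'$ meets $O^*$, or $S'=O$.
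\end{enumerate}
\end{lemma}

\begin{proof}
The element $\phi_{S'}$ is also invariant, so we may assume $S=S'$. Then $0,1728\notin S$.

(a) Choose $x$ with $|\alpha_1(x)|$ maximal. By \eqref{eq:max}, $|\phi_S(x)|$ exceeds all the values of $|\phi_S|$ outside $S$. Hence $Ux\subset S$.

(b) Assume that $S\cap O^*=\emptyset$. Let $\lambda$ be the maximum of $|\alpha_1|$ outside $O$. Let $\beta$ and $\gamma$ be the maxima of $|\alpha_1(x)-\alpha_1(x')|$ and of $|\alpha_2(x)-\alpha_2(x')|$ over $x,x'\in O$. For such $x,x'$ we have $|\alpha_1(x)|\,|\eps_2(m_x)-\eps_2(m_{x'})|\le\gamma+\rho\beta$. Lemma~\ref{lem:dom} then gives
\[|\alpha_n(x)-\alpha_n(x')|\le n^2\rho^{n-2}(\gamma+\rho\beta)+\rho^{n-1}\beta\qquad(n\ge3).\]
Let $\alpha_2'$ be the restriction of $\alpha_2$ to $O$. For $\sigma\in U$, the equality $(\sigma-1)\phi_S=0$ and \eqref{eq:num} yield
\[\|(\sigma-1)\alpha_1+T_2(\sigma-1)\alpha_2'\|_\infty\le\delta,\qquad\text{where}\quad\delta=\frac\gamma6+\frac\beta{1000}+\frac\lambda{35}.\]
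Evaluating on $O^*$ gives $\gamma\le\delta$. Evaluating on $O$ gives $\beta\le3\gamma+\delta\le4\delta$. Every orbit other than $O$ contains a zero of $\alpha_1$, so in the same way $\lambda\le4\delta$. Thus $\delta\le(\frac16+\frac4{1000}+\frac4{35})\delta$. It follows that $\delta=0$, whence $\lambda=0$ and $S=O$.
\end{proof}

\subsection{Small split primes}

The next lemma is a variant of the argument of Linnik and A.~I.~Vinogradov, for which we refer to \cite{Po}.

\begin{lemma}\label{lem:primes}
Let $Z\ge|D|$ exceed a suitable absolute constant. Then there is $Q\in[Z^{0.04},Z^{0.3}]$ such that at least $QZ^{-0.001}$ primes in $(Q,2Q]$ split in $K$.
\end{lemma}

\begin{proof}
Let $\chi$ be the character of $K$, let $r=1*\chi\ge0$, and put $R(X)=\sum_{n\le X}r(n)$. By \cite[Proposition 3.1]{Po}, we have $R(X)=L(1,\chi)X+O(X^{1-\eta})$ for $X\ge|D|^{0.26}$, with an absolute $\eta>0$. Siegel's theorem gives $L(1,\chi)\gg_\epsilon Z^{-\epsilon}$. Hence $R(X)\sim L(1,\chi)X$ as $Z\to\infty$, uniformly for $X\ge Z^{0.26}$. With $X=Z^{0.3}$ and $\Lambda$ the von Mangoldt function, we get
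\[\sum_{d\le X}\Lambda(d)(1+\chi(d))R(X/d)=\sum_{n\le X}r(n)\log n\ge(0.26-o(1))L(1,\chi)X\log Z.\]
The terms with $d\le Z^{0.04}$ contribute at most $(0.08+o(1))L(1,\chi)X\log Z$. For the others we use $R(X/d)\ll(X/d)\log Z$, and obtain
\[\sum_{Z^{0.04}<d\le X}\frac{\Lambda(d)(1+\chi(d))}d\gg L(1,\chi).\]
Ramified primes and higher prime powers contribute $O(Z^{-0.01})$ to this sum. A dyadic decomposition and Siegel's theorem finish the proof.
\end{proof}

\subsection{Relations in large discriminant}

The following proposition turns a numerical relation into an identity in $V$. It places no restriction on the exponents or on the coefficients.

\begin{proposition}\label{prop:rigid}
There is an absolute integer $C_1\ge5$ with the following property. Let $\mu\ge1$, and let the integer $\kappa$ be sufficiently large in terms of $\mu$. Let
\[\phi=\sum_iA_i\Theta_{m_i}[x_i]\qquad(A_i\in\Q)\]
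be a sum of at most $\kappa$ terms, in which each singular modulus occurs at most $\mu$ times. Assume that the conductors $f_i=f(x_i)$ satisfy $\omega(f_i)\le\kappa$ and have a common divisor $c$ with $Z:=|D|c^2\ge\kappa^{C_1}$. If $J(\phi)=0$, then $\phi=0$.
\end{proposition}

\begin{proof}
We may assume that the pairs $(x_i,m_i)$ are distinct and that all $A_i\ne0$. Put $H=\kappa^7$, and choose an integer $M\in[H^3,2H^3]$ such that no $m_i$ lies in $(M,M+H]$. Call $i$ \emph{light} if $m_i\le M$, and \emph{heavy} otherwise. Let $\psi\in V$ be the sum of the light terms. Since $\sum_{n\le M}\sigma_1(n)\le M^2$, its support has at most $\kappa M^2$ elements. By \eqref{eq:faber}, for all $g\in G$,
\begin{equation}\label{eq:rel}
\sum_{i\text{ heavy}}A_i\big((gx_i)^{m_i}-b(m_i,0)\big)+\sum_z\psi(z)(gz-744)=0.
\end{equation}
We shall show that there is no heavy index and that $\psi=0$.

Let $\mathcal X$ consist of the heavy $x_i$ and the elements of $\supp\psi$. Say that $x\in\mathcal X$ is \emph{aligned} with $g$ if $gx$ is dominant. Several quantities below are $\kappa^{O(1)}$. We take $C_1$ so large that all of them are at most $Z^{0.001}$.

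\medskip\noindent\emph{Step 1. Choice of automorphisms.}
Let $N=(\kappa+1)!\prod_if_i$, so that $\omega(N)\le2\kappa^2$. For each heavy $i$, Lemma~\ref{lem:coeff} gives an integer $\ell_i\in[m_i-H,m_i]$, coprime to $N$, such that
\begin{equation}\label{eq:ell}
\Big|\sum_{\substack{s\text{ heavy}\\x_s=x_i,\ m_s\le m_i}}A_sb(m_s,\ell_i)\Big|\ge\tfrac12|A_i|\,b(m_i,\ell_i).
\end{equation}
Note that $\ell_i>M$.

We claim that $x_i$ has an $\ell_i$-descendant $z_i$ outside $\supp\psi$. This is clear if $\varphi(\ell_i)>3\kappa M^2$. Otherwise $\ell_i=\kappa^{O(1)}$. Write $x_i=j(L)$ and let $s$ be light. Suppose that $L_s$ and $\lambda L_s$ are sublattices of $L$ with invariant $x_s$ and with indices $n,n'\le\ell_iM$. Then $n\lambda$ lies in $\OO_{f_s}$ and has norm $nn'<Z/4$, so $\lambda\in\Q$. Hence, for each prime $p$, the sublattices of this kind give at most one vertex for each $s$ in the tree of homothety classes of $\Z_p$-lattices.

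If $p\mid\ell_i$, the vertex $L$ has at least $p-1>\kappa$ neighbours of conductor $pf_i$. Choose one whose branch contains none of the vertices just described, and walk $v_p(\ell_i)$ steps from $L$ into this branch. Doing so for all $p\mid\ell_i$ defines a sublattice $L'$ for which $z_i=j(L')$ is an $\ell_i$-descendant. If $z_i$ were in $\supp\psi$, then by duality $L'$ would have a sublattice of index at most $M$ with invariant a light $x_s$. For each $p\mid\ell_i$, this sublattice is at distance at least $v_p(\ell_i)$ from $L'$ in the tree. Its index is thus divisible by $\ell_i>M$, which is absurd. This proves the claim.

Choose $g_i\in G$ such that $g_iz_i$ is dominant. Then $x_i$ is aligned with $g_i$. For each $z\in\supp\psi$, choose $g_z\in G$ with which $z$ is aligned. Let $\Gamma$ be the set of all the $g_i$ and $g_z$.

\medskip\noindent\emph{Step 2. Choice of primes.}
Take $Q$ from Lemma~\ref{lem:primes}. Let $p\in(Q,2Q]$ be a split prime dividing no conductor of an element of $\mathcal X$; this condition excludes $\kappa^{O(1)}$ primes. Write a prime ideal above $p$ as $\mathfrak p=\Z p+\Z(\theta+u)$ with $u\in\Z$, and put
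\[\tau_p=(\theta+u)/p,\qquad q=e^{2\pi i\tau_p},\qquad y=y_p=\pi|D|^{1/2}/p,\]
so that $|q|=e^{-y}$. There is $\sigma_p\in G$ that acts as multiplication by the class of $\mathfrak p$ in every conductor $f$ prime to $p$. In particular $\sigma_pX_f=j(f\tau_p)$. We require of $p$ that
\begin{equation}\label{eq:small}
|\sigma_pgx|\le e^{f(x)y/2}+2079\quad\text{whenever $x\in\mathcal X$ is not aligned with $g\in\Gamma$.}
\end{equation}

Suppose that this fails for a pair $(g,x)$, and let $\mathcal C\ne1$ be the ideal class corresponding to $gx$. By \eqref{eq:bmz}, the class $\mathfrak p\mathcal C$ contains an integral ideal $\mathfrak b$ of norm less than $2p$. As $\mathfrak b\ne\mathfrak p$, the ideal $\mathfrak b\bar{\mathfrak p}\in\mathcal C$ is not divisible by $p$. So $p$ divides an integer at most $8Q^2$ that is primitively represented by the quadratic form of $\mathcal C$. There are $O(1+Q^2|D|^{-1/2}/f(x))$ such integers, each with at most two prime factors exceeding $Q$. Also $f(x)\ge c/M$, by \eqref{eq:cond}. Thus \eqref{eq:small} excludes at most $\kappa^{O(1)}(1+Q^2Z^{-1/2})\le QZ^{-0.03}$ primes.

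Among the remaining primes we select at least $Z^{0.015}$ whose mutual distances are at least $QZ^{-0.02}$. We call them \emph{test primes}. If $\nu\ne\nu'$ are multiples (possibly zero) of conductors of elements of $\mathcal X$, then \eqref{eq:cond} shows that $c\mid nn'(\nu-\nu')$ for some $n,n'\le M$. Hence, for distinct test primes $p,p'$,
\begin{equation}\label{eq:sep}
|\nu-\nu'|\,y_p\ge Z^{0.19},\qquad|\nu-\nu'|\,|y_p-y_{p'}|\ge Z^{0.16}.
\end{equation}

For heavy $i$, put
\[Y_i=f_iy-\log m_i,\qquad R_i=|A_i|e^{m_if_iy}.\]
By \eqref{eq:sep}, we have $|Y_i|<Z^{0.1}$ for at most one test prime, and $Y_i$ is monotonic in $y$. We can therefore keep at least $Z^{0.01}$ test primes in such a way that each heavy $i$ satisfies either $Y_i\ge Z^{0.1}$ for all of them, or $Y_i\le-Z^{0.1}$ for all of them. Call $i$ \emph{tame} in the first case and \emph{wild} in the second.

\medskip\noindent\emph{Step 3. The main terms.}
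We expand the tame powers in $q$ and leave the wild ones as they are. For $g\in\Gamma$ and $\nu\ge1$, put
\[a_{g,\nu}=\psi(g^{-1}X_\nu)+\sum_sA_sb(m_s,\nu/f_s),\]
the sum being over the tame $s$ such that $f_s\mid\nu$ and $x_s$ is aligned with $g$. These numbers do not depend on $p$. If $\nu=f_s(m_s-t)$ with $t\ge0$, then by \eqref{eq:bcrude} the contribution of $s$ to $a_{g,\nu}q^{-\nu}$ has absolute value at most
\begin{equation}\label{eq:contr}
R_s(C_0e^{-Y_s})^t\le R_s.
\end{equation}
Let $\mathcal N$ consist of the conductors of the elements of $\supp\psi$ and of the numbers $f_s(m_s-t)$ with $s$ tame and $0\le t\le H^2$. The \emph{main terms} of $g$ are
\[a_{g,\nu}q^{-\nu}\quad(\nu\in\mathcal N)\qquad\text{and}\qquad A_ij(f_i\tau_p)^{m_i}\quad(\text{$i$ wild, $x_i$ aligned with $g$}).\]
There are $\kappa^{O(1)}$ of them. Let $\Sigma_g$ be their sum. Let $W$ be the largest absolute value of a main term of any $g\in\Gamma$.

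We first show that
\begin{equation}\label{eq:tame}
R_i\le We^{3\kappa HY_i}\qquad(i\text{ tame}).
\end{equation}
Let $r_i$ be the number of tame $s$ with $m_s>m_i$. We prove $R_i\le We^{3(r_i+1)HY_i}$ by induction on $r_i$. Consider the main term $a_{g,\nu}q^{-\nu}$ with $g=g_i$ and $\nu=f_i\ell_i$. It receives nothing from $\psi$, because $\psi(z_i)=0$. Put $t=m_i-\ell_i$. The indices occurring in \eqref{eq:ell} are tame, and their joint contribution has absolute value at least
\[\tfrac12R_i\binom{m_i}te^{-tf_iy}\ge\tfrac12R_iH^{-H}e^{-HY_i}\ge R_ie^{-2HY_i}.\]
Any other contributing index $s$ has $f_s\mid f_i$, since $\ell_i$ is coprime to $N$. If $f_s=f_i$, then $x_s=x_i$ and so $m_s>m_i$. If $f_s<f_i$, then $m_s\ge2\ell_i>m_i$. In both cases $r_s<r_i$ and $Y_s\le Y_i$. By \eqref{eq:contr} and the induction hypothesis,
\[R_ie^{-2HY_i}\le W(1+\kappa e^{3r_iHY_i}),\]
which completes the induction.

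Now apply \eqref{eq:rel} to $\sigma_pg$, where $g\in\Gamma$. Its left-hand side is $\Sigma_g$ plus errors of three kinds.
\begin{itemize}
\item For tame $s$ with $x_s$ aligned, the terms with $t>H^2$ of the $q$-expansion have total size at most $R_se^{-H^2Y_s/2}\le We^{-Y_s}$, by \eqref{eq:contr} and \eqref{eq:tame}.
\item The heavy powers that are not aligned, and the constants $A_ib(m_i,0)$, have size at most $R_ie^{-m_if_iy/3}$, by \eqref{eq:small} and \eqref{eq:bcrude}. This is at most $We^{-f_iy}$. For tame $i$ this follows from \eqref{eq:tame} and $m_i>H^3$, and for wild $i$ from $R_i\le2^{m_i}W$.
\item Each $z\in\supp\psi$, of conductor $\nu$, gives an error $O(|\psi(z)|e^{\nu y/2})$. To bound it, consider $a_{g_z,\nu}q^{-\nu}$. A tame $s$ with $\nu=f_s(m_s-t)$ contributes at most $W$ if $t>H^2$. If $t\le H^2$, then $\nu\ge f_sH^3/2$, and $s$ contributes at most $R_s\le We^{\nu y/10}$. Hence
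\begin{equation}\label{eq:psi}
|\psi(z)|\le(\kappa+1)We^{-0.9\nu y}.
\end{equation}
\end{itemize}
Altogether, for every test prime,
\begin{equation}\label{eq:Sigma}
|\Sigma_g|\le W/4\qquad(g\in\Gamma).
\end{equation}

\medskip\noindent\emph{Step 4. One main term dominates.}
Fix two non-zero main terms of the same $g$, and let $F(p)$ be the logarithm of the absolute value of their quotient. We claim that $|F(p)|\le\log Z$ for at most five test primes.

If neither term is wild, then $F=\text{const}+(\nu-\nu')y$ with $\nu\ne\nu'$. If both are wild with the same conductor $f$, then they belong to the same singular modulus, and $F=\text{const}+(m_i-m_s)(fy+O(1))$ with $m_i\ne m_s$. In these cases \eqref{eq:sep} allows at most one prime.

In the other cases $F$ is an affine function of $y$ plus $\eta$. Up to sign, $\eta=\eta_i$ or $\eta=\eta_i-\eta_s$, where $i,s$ are wild, $f_i\ne f_s$, and
\[\eta_i=m_i\log|q^{f_i}j(f_i\tau_p)|=m_i\big(744\re q^{f_i}+O(|q|^{2f_i})\big).\]
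The argument of $q^{f_i}$ is a multiple of $\pi/p$, and $p$ is odd, so $|\re q^{f_i}|\ge|q|^{f_i}/p$. Hence $\log|\eta_i|=-Y_i+O(\log Z)$. When $\eta_s$ is present, \eqref{eq:sep} gives $|Y_i-Y_s|\ge Z^{0.1}$ for all test primes but one. So among any six test primes there are three at which $\log|\eta|=-Y_i+O(\log Z)$, after exchanging $i$ and $s$ if necessary. Name them $p_1,p_2,p_3$ in order of increasing $y$. Since $i$ is wild, \eqref{eq:sep} gives
\[|\eta(p_1)|\ge\exp(Z^{0.09})\max\{1,|\eta(p_2)|,|\eta(p_3)|\}.\]
However, the value of an affine function at $y_{p_1}$ is a combination of its values at $y_{p_2}$ and $y_{p_3}$ with coefficients $O(Z)$. If $|F|\le\log Z$ at all three primes, we get $|\eta(p_1)|\ll Z(\log Z+|\eta(p_2)|+|\eta(p_3)|)$. This contradiction proves the claim.

There are only $\kappa^{O(1)}$ pairs of main terms. So, at some test prime, any two non-zero main terms of the same $g$ differ in absolute value by a factor greater than $Z$. Then $|\Sigma_g|\ge W/2$ for a $g$ at which $W$ is attained, and \eqref{eq:Sigma} forces $W=0$. Consequently there is no wild index, there is no tame index by \eqref{eq:tame}, and $\psi=0$ by \eqref{eq:psi}.
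\end{proof}

\section{Proof of Theorem \ref{th:main}}

\subsection{Reduction}

For each imaginary quadratic field $K$, let $\xi_K$ be the sum of the terms of \eqref{eq:main} with CM field $K$. Fix a field $K$ that occurs, and use the notation of Section~2.

We claim that $G^2$ fixes $\xi_K$. This is a form of the dihedral argument of \cite{An,Ed}. Suppose otherwise. Then the Galois representation spanned by the conjugates of $\xi_K$ contains, after extension of scalars, a character $\chi$ of $G$ with $\chi^2\ne1$. It therefore contains the irreducible representation induced by $\chi$, whose image is dihedral of order at least $6$. By \eqref{eq:main}, this representation also occurs in the span of the conjugates of some $\xi_{K'}$ with $K'\ne K$. So every automorphism that moves $K'$ has image of order at most $2$. But the automorphisms whose image has larger order generate $\Gal(\overline\Q/K)$. Hence $K'=K$, a contradiction.

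Let $S$ be the set of the $x_i$ with CM field $K$, with their coefficients and exponents, and put $\phi=\phi_S$. By \eqref{eq:faber}, the number $J(\phi)$ is fixed by $G^2$. This is all we shall use, so we may assume that $k=|S|$. We call $v_2(f(x))$ the \emph{level} of $x$.

If we applied Proposition~\ref{prop:rigid} with $\kappa$ of the size of $k$, we would lose a factor growing with $k$. We therefore use an economical expression for $\phi$. Let $\kappa_0$ be a sufficiently large absolute integer, and let $\kappa$ be the smallest integer $\ge\kappa_0$ with the following properties.
\begin{enumerate}
\item[(i)] Each level contains at most $\kappa$ elements of $S$, and $\omega(f(x))\le\kappa$ for all $x\in S$.
\item[(ii)] The element $\phi$ is a sum of at most $\kappa$ terms $A\Theta_m[x]$, where $x$ need not belong to $S$, each $x$ occurs at most twice, and $\omega(f(x))\le\kappa$.
\end{enumerate}
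Put
\[P=\kappa^{1/100},\qquad t_0=100(C_1+1),\qquad B=P^{t_0}=\kappa^{C_1+1}.\]
Write each conductor as $f=f^\flat f^\sharp$, where $f^\flat$ is composed of primes $\le P$ and $f^\sharp$ of primes $>P$.

\begin{lemma}\label{lem:cube}
\begin{enumerate}
\item[(a)] Let $c\ge B$ be an integer with $\omega(c)\le t_0$, and let $\sigma_p\in I_p^{v_p(c)-1}$ for $p\mid c$. Then $\prod_{p\mid c}(\sigma_p-1)\phi=0$.
\item[(b)] We have $|D|<B$, and all prime factors of the conductors of the elements of $S$ are less than $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator kills $J(\phi)$. It also kills each term in (ii) whose conductor is not divisible by $c$. The other terms produce at most $2^{t_0}\kappa$ terms, in which each singular modulus occurs at most $2^{t_0+1}$ times. Since $B\ge(2^{t_0}\kappa)^{C_1}$, Proposition~\ref{prop:rigid} applies.

(b) If $|D|\ge B$, the proposition with $c=1$ gives $(\sigma-1)\phi=0$ for all $\sigma\in G^2$. Then $S$ contains a $G^2$-orbit, either trivially or by Lemma~\ref{lem:orbit}(a). By genus theory and Siegel's theorem, this orbit has at least $h(D)2^{-\omega(|D|)}\gg|D|^{1/3}$ elements, contrary to (i).

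If a prime $p\ge B$ divides the conductor of an element of $S$, then $\phi$ is $I_p^0$-invariant by (a). Lemma~\ref{lem:orbit}(a) gives an orbit in $S$ with at least $p/9$ elements, again contrary to (i).
\end{proof}

\subsection{The small primes}

For $p\le P$, let $a_p$ be the least integer with $p^{a_p}\ge B$; note that $a_p\ge3$. Put $c_0=\prod_{p\le P}p^{a_p}$, so that $\log c_0\ll P\log\kappa$. By Lemma~\ref{lem:cube}(a), the element $\phi$ is invariant under every $I_p^{a_p}$. Write $a=a_2$, let $r$ be the maximum of $a$ and of the levels occurring in $S$, and define
\[E=k-2(r-a).\]

\begin{lemma}\label{lem:levels}
We have $E\ge0$. The levels that contain more than four elements of $S$ contain together at most $5E$ elements of $S$.
\end{lemma}

\begin{proof}
If $a\le u<r$, Lemma~\ref{lem:orbit}(a) for $I_2^u$ gives a level $u'>u$ containing at least $2^{u'-u}$ elements of $S$. Starting from $u=a$, we cut $(a,r]$ into blocks in such a way that a block of length $l$ contains $n\ge2^l\ge2l$ elements. Then $E$ is the sum of the differences $n-2l$, plus the number of elements of level at most $a$. It remains to note that $n\ge\max\{5,2^l\}$ implies $n-2l\ge n/5$.
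\end{proof}

\begin{lemma}\label{lem:flat}
Every $x\in S$ satisfies $2\log_2f(x)^\flat\le k-E/21+O(P\log\kappa)$.
\end{lemma}

\begin{proof}
Let $c$ be a multiple of $c_0$ composed of primes $\le P$, and put $U=\prod_{p\le P}I_p^{v_p(c)}$. This group fixes $\phi$. The $U$-orbit of a singular modulus of conductor $f$ has exactly $f^\flat/\gcd(f^\flat,c)$ elements; units play no role, since $\OO_p^\times=\{\pm1\}$. The set $S'$ of Lemma~\ref{lem:orbit} thus consists of the $x\in S$ with $f(x)^\flat\nmid c$.

We start with $c=c_0$. As long as $S'$ is non-empty it contains an orbit, and we enlarge $c$ as follows.
\begin{itemize}
\item If $S'$ contains an orbit of size $s\ne3$, we multiply $c$ by $s$. This removes at least $s$ elements from $S'$.
\item Otherwise we multiply $c$ by $3$. This removes at least four elements from $S'$, unless $S'$ is a single orbit, in which case the process ends.
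\end{itemize}
The last assertion is clear if $S'$ contains two orbits. Suppose that it contains only one orbit $O$, of conductor $f$. If $f$ is even, let $x^*$ be the ancestor of $x\in O$ of conductor $f/2$. If $f$ is odd, choose a $2$-descendant of one element of $O$ and translate it by $U$. In both cases we obtain an orbit $O^*$ of size $3$. The ancestor map is a bijection between the two orbits, so the hypothesis of Lemma~\ref{lem:orbit}(b) holds. Hence either $S'=O$, or $S'$ contains an element of $O^*$, which is removed together with $O$.

Let $s_{\rm odd}$ denote the odd part of $s$, and put $w(s)=2v_2(s)+2.1\log_2s_{\rm odd}$. This function is completely additive. We have $w(s)\le s$ for $s\ne3$, and $w(3)<4$. The final value of $c$ therefore satisfies $w(c/c_0)\le k+1$. It is divisible by $2^r$ and by $f(x)^\flat$ for every $x\in S$. Hence
\[2.1\log_2(c/c_0)_{\rm odd}\le E+1,\qquad2\log_2f(x)^\flat\le2r+\tfrac{20}{21}(E+1)+2\log_2c_0.\]
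Since $2r=k-E+2a$, the lemma follows.
\end{proof}

\subsection{The big primes}

\begin{lemma}\label{lem:sharp}
Every $x\in S$ satisfies $\Omega(f(x)^\sharp)\le t_0+O(EP^{-1/3})$.
\end{lemma}

\begin{proof}
Let $u\ge t_0$ be an integer for which $S_u=\{x\in S:\Omega(f(x)^\sharp)>u\}$ is non-empty. We shall find a conductor $n$ with $d:=\Omega(n^\sharp)-u>0$ that is shared by $\gg dP^{1/3}$ elements of $S$. As $P$ is large, these elements are among those counted in Lemma~\ref{lem:levels}. The lemma then follows by starting from $u=t_0$ and repeatedly replacing $u$ by $u+d$.

Let $c$ be composed of primes $>P$, with $\Omega(c)>u$. Then
\begin{equation}\label{eq:cube}
\prod_{p\mid c}(\sigma_p-1)\phi_{S_u}=0\qquad\big(\sigma_p\in I_p^{v_p(c)-1}\big).
\end{equation}
Indeed, the operator kills $[x]$ for $x\in S\setminus S_u$. It also kills $\phi$, by Lemma~\ref{lem:cube}(a) applied to a divisor $c'$ of $c$ with $\Omega(c')=t_0$.

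Apply \eqref{eq:max} to $S_u$ with the $\ell^1$-norm. The inequality must remain true on some orbit of $\prod_{p>P}I_p^0$ that meets $S_u$. Let $n$ be the conductor of this orbit. Pull back $\phi_{S_u}$ and $\alpha_1$ from the orbit to functions $\Phi$ and $\alpha\ne0$ on the finite group
\[\mathcal G=\prod_{p\mid n^\sharp}I_p^0/I_p^{v_p(n)}.\]
Then $\|\Phi-\alpha\|_1\le\|\alpha\|_1/70$. Put $Y=\supp\alpha$. At least $|Y|/3$ elements of $S$ have conductor $n$, so it suffices to prove that $|Y|\gg P^{1/2}$ and $|Y|\gg2^d$.

Suppose that $|Y|^2<P/3$. For each $p\mid n^\sharp$, choose $\sigma_p\in I_p^{v_p(n)-1}/I_p^{v_p(n)}$ different from the $p$-components of all elements of $YY^{-1}$. The translates of $Y$ by the products of distinct $\sigma_p$ are then pairwise disjoint. So the operator $\prod(\sigma_p-1)$ multiplies the norm of $\alpha$ by exactly $2^{\omega(n^\sharp)}$, and that of $\Phi-\alpha$ by at most this factor. It cannot kill $\Phi$, contrary to \eqref{eq:cube}.

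For the second bound we use the uncertainty principle on $\mathcal G$. Given a character $\chi$, let $e_p\le v_p(n)$ be the largest integer such that $\chi$ is trivial on $I_p^{v_p(n)-e_p}$. If $\sum e_p<d$, then \eqref{eq:cube} with $c=\prod_{p\mid n^\sharp}p^{v_p(n)-e_p}$ shows that $\widehat\Phi(\chi)=0$. The proportion of characters with $\sum e_p\ge d$ is at most $2^{-d}$ times the mean of $2^{\sum e_p}$, hence at most
\[2^{-d}\prod_{p\mid n^\sharp}\sum_{e\ge0}(6/p)^e\ll2^{-d}.\]
Here we used that $\sum_{p\mid n^\sharp}1/p\le1+\sum_{P<p\le\kappa}1/p\ll1$, by (i). Fourier inversion now gives
\[\|\Phi\|_\infty\ll2^{-d}\|\Phi\|_1\le2^{1-d}|Y|\,\|\Phi\|_\infty,\]
and so $|Y|\gg2^d$.
\end{proof}

\subsection{Eliminating the parameter $\kappa$}

Let $x\in S$ have conductor $f$ and discriminant $\Delta=Df^2$. The class number formula gives $h(\Delta)\le|D|f\prod_{p\mid f}(1+1/p)\le|D|f(\kappa+1)$. Lemmas~\ref{lem:cube}(b) and~\ref{lem:sharp} give $\log|D|\ll\log\kappa$ and $\log f^\sharp\ll(1+EP^{-1/3})\log\kappa$. Since $\kappa_0$ is large, Lemma~\ref{lem:flat} yields
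\begin{equation}\label{eq:almost}
\log_2\max\{|\Delta|,h(\Delta)^2\}\le k-E/22+O(P\log\kappa).
\end{equation}
If the left-hand side is at most $k$ for all $x\in S$, we are done. So assume the contrary. We shall prove that $\kappa=\kappa_0$, and the theorem will follow from \eqref{eq:almost}.

Under this assumption $E\ll P\log\kappa$. By Lemmas~\ref{lem:levels} and~\ref{lem:sharp}, property (i) holds with $P^2$ in place of $\kappa$. We now find a short expression for $\phi$.

Put $U=I_2^a$. Let $S_0$ be the union of those $U$-orbits contained in $S$ on which $(A_x,m_x)$ is constant, and let $S_1=S\setminus S_0$. An orbit in $S$ has at most $P^2$ elements, so its level is at most $a+2\log_2P$. Hence $|S_0|\le P^3$. Moreover $\phi_{S_0}$ is $U$-invariant, and therefore so is $\phi_{S_1}$.

We claim that all exponents in $S_1$ are less than $P^{40}$. Suppose that the largest one is $M=m_x\ge P^{40}$. There is $\sigma\in U$ such that either $\sigma x\notin S$, or $\sigma x\in S_1$ and $(A_{\sigma x},m_{\sigma x})\ne(A_x,m_x)$. In the first case put $A_{\sigma x}=0$ and $m_{\sigma x}=1$. Let $N$ be twice the product of the conductors of those elements of $S_1$ whose level differs from that of $x$ by at most $\log_2M$. Then $\omega(N)\ll P^4\log M\le M^{1/10}\log M$. Lemma~\ref{lem:coeff}, with $\mu=2$ and $H=M^{1/3}$, gives an integer $\ell\in(M/2,M]$, coprime to $N$, such that
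\begin{equation}\label{eq:differ}
A_xb(M,\ell)\ne A_{\sigma x}b(m_{\sigma x},\ell).
\end{equation}

Let $z$ be an $\ell$-descendant of $x$. Suppose that $[z]$ occurs in $T_n[x']$, with $x'\in S_1$ and $n\le M$. By \eqref{eq:cond}, the levels of $x$ and $x'$ differ by at most $\log_2M$, so $f(x')$ is coprime to $\ell$. Applying \eqref{eq:cond} again, we find that $\ell\mid n$, hence $n=\ell$, and then that $f(x')=f(x)$. So $x'$ is the ancestor $x$ of $z$. The same argument applies to $\sigma z$. Thus $\phi_{S_1}(z)$ and $\phi_{S_1}(\sigma z)$ are the two sides of \eqref{eq:differ}, multiplied by the multiplicity of $[z]$ in $T_\ell[x]$. This contradicts the invariance of $\phi_{S_1}$ and proves the claim.

It follows that each element of $S_1$ contributes at most $P^{80}$ points to $\supp\phi_{S_1}$, all within $40\log_2P$ of its own level. Hence this support has at most $P^{83}$ points in each level. It is stable under $U$, so its levels do not exceed $a+83\log_2P$, and it has at most $P^{84}$ points in all. By \eqref{eq:cond}, their conductors have at most $P^3$ prime factors each. The expression
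\[\phi=\sum_{x\in S_0}A_x\Theta_{m_x}[x]+\sum_z\phi_{S_1}(z)\,\Theta_1[z]\]
now shows that (ii) holds with $P^{85}$ in place of $\kappa$. Thus both (i) and (ii) hold for $\kappa-1$. By minimality $\kappa=\kappa_0$, and Theorem~\ref{th:main} is proved.

\section{Proof of Theorem \ref{th:sharp}}

\subsection{A chain of $2$-isogenies}

Fix $K$ and an integer $r\ge1$. For $i\ge-1$, let $x_i$ be the dominant singular modulus of conductor $2^{i+1}$. For $i\ge0$ the conductor of $x_i$ is even, so $x_i$ has exactly two $2$-descendants, namely $x_{i+1}$ and another one $x_{i+1}'$. Its third neighbour under $2$-isogeny is $x_{i-1}$. Hence \eqref{eq:phi2} gives
\begin{equation}\label{eq:link}
x_{i+1}+x_{i+1}'+x_{i-1}+1488x_i-x_i^2=162000\qquad(i\ge0).
\end{equation}
Define integers $u_i$ by
\[u_r=0,\qquad u_{r-1}=1,\qquad u_{i-1}+1488u_i+u_{i+1}=0\quad(1\le i\le r-1).\]
Multiply \eqref{eq:link} by $u_i$ and sum over $0\le i\le r-1$. The first powers of $x_1,\dots,x_{r-1}$ cancel. Since $x_{-1}\in K(x_0)\cap\mathbb R=\Q(x_0)$, we obtain
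\[\xi:=x_r+\sum_{i=1}^ru_{i-1}x_i'-\sum_{i=1}^{r-1}u_ix_i^2\in\Q(x_0).\]
This sum involves $2r$ distinct singular moduli, all different from $x_0$ and $x_{-1}$. The number $x_r$ has discriminant $4^{r+1}D$ and degree $2^rh(4D)$.

\subsection{Closing the chain}

If $k=2r+1$, take $D=-8$. Since $h(-32)=2$, we have $\xi-Ax_0\in\Q$ for some $A\in\Q$. This relation has at most $k$ terms, and $x_r$ has degree $2^{(k+1)/2}$ and discriminant $-2^{k+4}$.

If $k=2r+2$, take $D=-23$. Since $h(-23)=h(-92)=3$, Theorem~\ref{th:riffaut} shows that $1,x_0,x_{-1}$ is a basis of $\Q(x_0)$. So $\xi-Ax_0-A'x_{-1}\in\Q$ for some $A,A'\in\Q$. This relation has at most $k$ terms, and $x_r$ has degree $3\cdot2^{k/2-1}$ and discriminant $-23\cdot2^k$. This proves Theorem~\ref{th:sharp}.

\end{document}
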